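\documentclass[journal, onecolumn, draftcls]{IEEEtran}
\usepackage{amsmath,amssymb,bm,dsfont}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\id}{\mathds{1}}
\newcommand{\Espcc}{E_{\text{sp}}^{\text{cc}}}
\newcommand{\Ezcc}{E_0^{\text{cc}}}
\newcommand{\Pemax}{\mathsf{P}_{\text{e,max}}}
\newcommand{\channel}{\mathfrak{C}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{A Short Proof of the Constant Composition Sphere Packing Bound for Classical-Quantum Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sphere packing bound for constant composition codes on classical-quantum channels is due to Dalai and Winter. Its known proofs test a codeword against an auxiliary state, and then need a continuity or saddle point argument to select that state. In this paper, we give a proof in which this second stage is absent. We allow the auxiliary state to be decomposed along non-orthogonal vectors. The resulting pairs of exponents then form a convex set in the plane, because decompositions can be concatenated, and the bound is read off a separating line. Beyond elementary linear algebra, the only other tool is Chebyshev's inequality. The same proof covers conditional compositions and separable Hilbert spaces.
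\end{abstract}

\section{Introduction}

The sphere packing bound was proved for classical channels by Shannon, Gallager and Berlekamp \cite{sgb} and by Haroutunian \cite{haroutunian}. Dalai \cite{dalai} carried it over to classical-quantum channels. Dalai and Winter \cite[Th.~1]{dalai-winter} then obtained the version for codes of any prescribed composition, which implies the unconstrained one.

The quantum proofs have two stages. First, a codeword is tested against an auxiliary state $F^{\otimes n}$, and the errors of the test are bounded by the method of Nussbaum and Szko{\l}a \cite{ns}. Second, $F$ is matched to the rate. For this, Dalai and Winter follow the optimal state as the R\'enyi order varies, which requires its uniqueness and continuity. Cheng, Hsieh and Tomamichel \cite{cht}, who also obtain a polynomial prefactor, establish a saddle point. Later treatments include those of Oufkir, Tomamichel and Berta \cite{otb} for non-signaling assisted codes and of Vazquez-Vilar \cite{vv} for cost constraints. They give short forms of the first stage, but each test is still analyzed in the eigenbasis of one state, which must be suitably chosen.

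In this paper, we remove the second stage. The inequality of Nussbaum and Szko{\l}a does not need the eigenvectors of $F$: any vectors that resolve the identity will do. Two such families can be mixed by listing one after the other, and the two exponents of the test are then averaged. Thus a single separating line in the plane takes care of the R\'enyi order and of $F$ together. We never use an optimal state, a derivative, or the operator concavity of $F\mapsto F^s$. All rates and compositions are treated at once.

The other ingredients are known. The choice of the codeword is from \cite{sgb}. The change of measure is that of Haroutunian \cite{haroutunian} and Blahut \cite{blahut}; it was combined with the method of \cite{ns} in \cite{cht} and in \cite[App.~B]{otb}, which is closest to our treatment of this step. The passage from Kullback-Leibler to R\'enyi divergences by convex duality is classical \cite{blahut}, \cite{ck}. So is convexification by mixing: a direct sum is used in this way for graph representations in \cite[proof of Th.~3]{dalai-winter}, and averages of auxiliary output distributions appear in Augustin's method \cite{nakiboglu}. What is new here, to our knowledge, is the use of non-orthogonal decompositions to dispense with the selection of $F$.

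\section{Definitions}

A classical-quantum channel $\channel$ assigns to each letter $x$ of a finite alphabet $\mathcal{X}$ a density operator $S_x$ on a finite dimensional space $\mathcal{H}$. A word $\bm{x}\in\mathcal{X}^n$ produces the state $\bm{S}_{\bm{x}}=S_{x_1}\otimes\cdots\otimes S_{x_n}$. A code of length $n$ consists of words $\bm{x}_1,\ldots,\bm{x}_M$ and positive semidefinite operators $\Pi_1,\ldots,\Pi_M$ with $\sum_m\Pi_m\leq\id$. Its rate is $(\log M)/n$, and its maximum error probability is
\begin{equation*}
\Pemax=\max_m \Tr \bm{S}_{\bm{x}_m}(\id-\Pi_m).
\end{equation*}
The code has composition $P_n$ if each letter $x$ occurs $nP_n(x)$ times in every codeword. Let $\Pemax^{(n)}(R,P_n)$ be the least value of $\Pemax$ for codes with length $n$, composition $P_n$ and $M\geq e^{nR}$. As in \cite{dalai-winter}, we put
\begin{equation}
E(R,P)=\sup\,\limsup_{n\to\infty}-\frac1n\log\Pemax^{(n)}(R_n,P_n),
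\label{eq:defE}
\end{equation}
with the supremum taken over sequences $R_n\to R$ and $P_n\to P$. The value $+\infty$ is allowed.

Logarithms are natural, and $A^0$ is the projector onto the support of $A$. For classical channels $V$ and $W$ we write
\begin{equation*}
D(V\|W|P)=\sum_{x,z}P(x)V(z|x)\log\frac{V(z|x)}{W(z|x)},
\end{equation*}
omitting the terms with $P(x)V(z|x)=0$. This quantity is non-negative.

\section{The Bound for Constant Composition Codes}
\label{sec:bound}

The result to be proved is \cite[Th.~1]{dalai-winter}.

\begin{theorem}[Dalai and Winter]
\label{th:main}
Let $P$ be a distribution on $\mathcal{X}$ and let $0<\varepsilon<R$. Then
\begin{equation*}
E(R,P)\leq\Espcc(R-\varepsilon,P),
\end{equation*}
where, with $F$ ranging over density operators,
\begin{align}
\Espcc(R,P)&=\sup_{\rho\geq0}\left[\Ezcc(\rho,P)-\rho R\right],\\
\Ezcc(\rho,P)&=\min_F\left[-(1+\rho)\sum_xP(x)\log\Tr\bigl(S_x^{\frac{1}{1+\rho}}F^{\frac{\rho}{1+\rho}}\bigr)\right].
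\label{eq:E0}
\end{align}
\end{theorem}
\begin{IEEEproof}
Given in Appendix \ref{app:main}.
\end{IEEEproof}

The proof goes through a form of the bound in terms of classical divergences. For each $x$, fix an orthonormal eigenbasis of $S_x$, so that $S_x=\sum_i\lambda_{x,i}\ket{u_{x,i}}\bra{u_{x,i}}$. Take any finite family of vectors $f_y\in\mathcal{H}$ and numbers $q_y>0$ such that
\begin{equation}
\sum_y\ket{f_y}\bra{f_y}=\id
\qquad\text{and}\qquad
F=\sum_yq_y\ket{f_y}\bra{f_y}\ \text{ has trace one}.
\label{eq:frame}
\end{equation}
\emph{The vectors $f_y$ need not be orthogonal or normalized.} Define
\begin{equation}
W(i,y|x)=\lambda_{x,i}|\braket{f_y}{u_{x,i}}|^2,\qquad
Q(i,y|x)=q_y|\braket{f_y}{u_{x,i}}|^2.
\label{eq:WQ}
\end{equation}
Their sums over $(i,y)$ are $\Tr S_x=1$ and $\Tr F=1$, so $W$ and $Q$ are classical channels. For orthonormal $f_y$, they give the Nussbaum-Szko{\l}a distributions of $S_x$ and $F$.

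Finally, let $V(i,y|x)$ be any classical channel that vanishes wherever $W$ does. Since $q_y>0$, it also vanishes wherever $Q$ does. We call $(f,q,V)$ an \emph{auxiliary triple} and associate with it the point
\begin{equation*}
(\alpha,\beta)=\bigl(D(V\|W|P),\,D(V\|Q|P)\bigr)\in[0,\infty)^2.
\end{equation*}
Let $\K$ be the set of the points of all auxiliary triples.

\begin{theorem}
\label{th:K}
The set $\K$ has the following properties.
\begin{enumerate}
\item It is convex.
\item If $(\alpha,\beta)\in\K$ and $\beta<R$, then $E(R,P)\leq\alpha$.
\item For every $\rho\geq0$, we have $\inf_{(\alpha,\beta)\in\K}(\alpha+\rho\beta)\leq\Ezcc(\rho,P)$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Given in Appendix \ref{app:main}.
\end{IEEEproof}

Theorem \ref{th:main} follows from these properties by plane geometry. By 2), the set $\K$ avoids the quadrant $\alpha<E(R,P)$, $\beta<R$. By 1), a line passes between the two sets, and 3) bounds the position of that line. Appendix \ref{app:earlier} compares this route with the earlier ones.

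\section{Connections with Haroutunian's Bound}

Suppose that the $S_x$ commute, and use a common eigenbasis for both the $u_{x,i}$ and the $f_y$. Only the outputs with $i=y$ then occur, $W$ is the underlying classical channel, and $Q$ has output distribution $q$ for every input. The infimum of $\beta$ over $q$ is the mutual information $I(P,V)$. Property 2) therefore says that
\begin{equation*}
E(R,P)\leq D(V\|W|P)\qquad\text{whenever } I(P,V)<R,
\end{equation*}
which is Haroutunian's bound \cite{haroutunian}.

For non-commuting states, one can instead take $V$ to be a classical-quantum channel \cite{winter}. As explained in \cite[Sec.~III]{dalai-winter}, this gives a weak bound. If the $S_x$ are pure, for instance, a finite divergence forces $V_x=S_x$. In \eqref{eq:WQ}, purity only fixes the index $i$, and $V$ can still change the distribution of $y$.

As an example, for any channel, let $V(i,y|x)=Q(i,y|x)/\Tr(S_x^0F)$ if $\lambda_{x,i}>0$, and $V(i,y|x)=0$ otherwise. Then $\beta=-\sum_xP(x)\log\Tr(S_x^0F)$. Hence, by property 2), $E(R,P)$ is finite at all rates above
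\begin{equation*}
R_\infty(P)=\inf_{F>0}\left[-\sum_xP(x)\log\Tr(S_x^0F)\right].
\end{equation*}
This is the bound on zero-error rates that is linked to Marton's function in \cite[Sec.~IV]{dalai-winter}.

\section{Conditional Compositions}

The same argument gives the conditional bound of \cite[Th.~6]{dalai-winter}. Let $\channel_a$, $a\in\mathcal{A}$, be finitely many channels. A sequence $\bm{a}\in\mathcal{A}^n$ of composition $P_n$, available at both terminals, prescribes the channel $\channel_{a_t}$ at time $t$. Every codeword must contain the letter $x$ in exactly $nP_n(a)U_n(x|a)$ of the positions with $a_t=a$. Define $E(\{\channel_a\},R,U|P)$ as in \eqref{eq:defE}, with $R_n\to R$, $P_n\to P$ and $U_n\to U$.

\begin{theorem}[Dalai and Winter]
\label{th:cond}
For $0<\varepsilon<R$,
\begin{equation*}
E(\{\channel_a\},R,U|P)\leq\sup_{\rho\geq0}\left[\sum_aP(a)\Ezcc(\channel_a,\rho,U(\cdot|a))-\rho(R-\varepsilon)\right],
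\end{equation*}
where $\Ezcc(\channel_a,\cdot,\cdot)$ is the function \eqref{eq:E0} of the channel $\channel_a$.
\end{theorem}
\begin{IEEEproof}
Given in Appendix \ref{app:cond}.
\end{IEEEproof}

\appendices

\section{Proof of Theorems \ref{th:main} and \ref{th:K}}
\label{app:main}

We verify the three properties of Theorem \ref{th:K} and then deduce Theorem \ref{th:main}.

\medskip
\noindent\emph{Property 1).}
Take two triples $(f,q,V)$ and $(f',q',V')$, with disjoint sets of indices $y$, and let $0<\theta<1$. List the vectors $\sqrt{\theta}f_y$ and $\sqrt{1-\theta}f'_y$ together, keeping their weights $q_y$ and $q'_y$. This family satisfies \eqref{eq:frame}. Its channels \eqref{eq:WQ} are $\theta W$ and $\theta Q$ on the first set of indices, and $(1-\theta)W'$ and $(1-\theta)Q'$ on the second. Complete the triple with the channel equal to $\theta V$ on the first set and to $(1-\theta)V'$ on the second. The factors $\theta$ and $1-\theta$ cancel inside the logarithms, so the new point is $\theta(\alpha,\beta)+(1-\theta)(\alpha',\beta')$.

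\medskip
\noindent\emph{Property 2).}
Fix a triple with point $(\alpha,\beta)$, and $\delta>0$ with $\beta+\delta<R$. Consider any sequence of codes with compositions $P_n\to P$ and $M\geq e^{nR_n}$, where $R_n\to R$. Put $\bm{F}=F^{\otimes n}$. Since $\sum_m\Tr\bm{F}\Pi_m\leq1$, some codeword $\bm{x}$ has a decoding operator $\Pi$ with
\begin{equation}
\Tr\bm{F}\Pi\leq e^{-nR_n}.
\label{eq:pigeon}
\end{equation}

For index sequences $\bm{i}$ and $\bm{y}$, put
\begin{equation*}
u_{\bm{i}}=\bigotimes_tu_{x_t,i_t},\qquad
\lambda_{\bm{i}}=\prod_t\lambda_{x_t,i_t},\qquad
f_{\bm{y}}=\bigotimes_tf_{y_t},\qquad
q_{\bm{y}}=\prod_tq_{y_t}.
\end{equation*}
The $u_{\bm{i}}$ are an orthonormal eigenbasis of $\bm{S}_{\bm{x}}$ with eigenvalues $\lambda_{\bm{i}}$, and \eqref{eq:frame} holds for $f_{\bm{y}}$, $q_{\bm{y}}$ and $\bm{F}$. Let $\bm{V}(\bm{i},\bm{y})=\prod_tV(i_t,y_t|x_t)$, and define $\bm{W}$ and $\bm{Q}$ likewise. Let $\mathcal{T}$ be the set of pairs $(\bm{i},\bm{y})$ in the support of $\bm{V}$ at which
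\begin{equation}
\bm{V}\leq e^{n(\alpha+\delta)}\bm{W}\qquad\text{and}\qquad\bm{V}\leq e^{n(\beta+\delta)}\bm{Q}.
\label{eq:typical}
\end{equation}
Under $\bm{V}$, both $\log(\bm{V}/\bm{W})$ and $\log(\bm{V}/\bm{Q})$ are sums of $n$ independent terms with values in a fixed finite set of reals. Their variances are thus $O(n)$, and their means are $nD(V\|W|P_n)=n\alpha+o(n)$ and $nD(V\|Q|P_n)=n\beta+o(n)$. By Chebyshev's inequality, $\bm{V}(\mathcal{T})\to1$.

On $\mathcal{T}$, the overlap $\braket{f_{\bm{y}}}{u_{\bm{i}}}$ is not zero. Following \cite{ns}, we split it by writing $\id=(\id-\Pi)+\Pi$. The inequality $|z+z'|^2\leq2|z|^2+2|z'|^2$ and \eqref{eq:typical} give
\begin{align*}
\bm{V}(\bm{i},\bm{y})
&=\frac{\bm{V}(\bm{i},\bm{y})}{|\braket{f_{\bm{y}}}{u_{\bm{i}}}|^2}\,
\bigl|\bra{f_{\bm{y}}}(\id-\Pi)\ket{u_{\bm{i}}}+\bra{f_{\bm{y}}}\Pi\ket{u_{\bm{i}}}\bigr|^2\\
&\leq2e^{n(\alpha+\delta)}\lambda_{\bm{i}}\,|\bra{f_{\bm{y}}}(\id-\Pi)\ket{u_{\bm{i}}}|^2
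+2e^{n(\beta+\delta)}q_{\bm{y}}\,|\bra{f_{\bm{y}}}\Pi\ket{u_{\bm{i}}}|^2.
\end{align*}
Sum the left side over $\mathcal{T}$ and the last line over all pairs. Using $\sum_{\bm{y}}\ket{f_{\bm{y}}}\bra{f_{\bm{y}}}=\id$ in the first term and $\sum_{\bm{i}}\ket{u_{\bm{i}}}\bra{u_{\bm{i}}}=\id$ in the second, we get
\begin{align*}
\bm{V}(\mathcal{T})
&\leq2e^{n(\alpha+\delta)}\Tr\bigl[\bm{S}_{\bm{x}}(\id-\Pi)^2\bigr]+2e^{n(\beta+\delta)}\Tr\bigl[\bm{F}\,\Pi^2\bigr]\\
&\leq2e^{n(\alpha+\delta)}\Pemax+2e^{n(\beta+\delta-R_n)},
\end{align*}
where the last step uses $0\leq\Pi\leq\id$ and \eqref{eq:pigeon}. The left side tends to one and the last term to zero. So $\Pemax\geq\frac14e^{-n(\alpha+\delta)}$ for all large $n$. Hence $E(R,P)\leq\alpha+\delta$, and we let $\delta\to0$.

\medskip
\noindent\emph{Property 3).}
Let $F$ be a positive definite density operator, with orthonormal eigenvectors $f_y$ and eigenvalues $q_y$. Put $s=\rho/(1+\rho)$ and
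\begin{equation}
V(i,y|x)=\frac{\lambda_{x,i}^{1-s}q_y^s\,|\braket{f_y}{u_{x,i}}|^2}{Z_x},
\label{eq:tilt}
\end{equation}
where the normalizing constant is $Z_x=\Tr(S_x^{1-s}F^s)>0$. This gives an auxiliary triple. Since $\rho(1-s)=s$, on the support of $V$ we have
\begin{equation}
\log\frac{V}{W}+\rho\log\frac{V}{Q}=-(1+\rho)\log Z_x.
\label{eq:gibbs}
\end{equation}
Averaging shows that $\alpha+\rho\beta$ equals the bracket in \eqref{eq:E0}. The infimum of that bracket over positive definite $F$ is $\Ezcc(\rho,P)$. For $\rho>0$ this holds because $\Tr(S_x^{1-s}F^s)$ is continuous in $F$, and for $\rho=0$ both quantities are zero. Theorem \ref{th:K} is proved.

\medskip
\noindent\emph{Deduction of Theorem \ref{th:main}.}
Since $\Espcc(R-\varepsilon,P)\geq\Ezcc(0,P)=0$, it suffices to show that $\eta\leq\Espcc(R-\varepsilon,P)$ whenever $0<\eta<E(R,P)$. By properties 1) and 2), the non-empty set $\K$ is convex and disjoint from the open quadrant $\{\alpha<\eta,\ \beta<R\}$. A line therefore separates the two sets. As the quadrant is unbounded below in both coordinates, this gives $c,d\geq0$, not both zero, with
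\begin{equation*}
c\alpha+d\beta\geq c\eta+dR\qquad\text{on }\K.
\end{equation*}
Put $c'=c+d\varepsilon/\eta>0$. Since $\alpha\geq0$ on $\K$,
\begin{equation*}
c'\alpha+d\beta\geq c\eta+dR=c'\eta+d(R-\varepsilon)\qquad\text{on }\K.
\end{equation*}
Divide by $c'$ and apply property 3) with $\rho=d/c'$. We obtain $\Ezcc(\rho,P)\geq\eta+\rho(R-\varepsilon)$, and so $\eta\leq\Espcc(R-\varepsilon,P)$. \hfill$\blacksquare$

\begin{remark}
Theorem \ref{th:main} also holds for separable $\mathcal{H}$, with an infimum in \eqref{eq:E0}. Let $i$ and $y$ range over countable sets, and require each $V(\cdot|x)$ to have finite support. Only the proof of property 3) changes. Given any density operator $F$, with eigenbasis $f_y$ and eigenvalues $p_y$, take $q=(1-\theta)p+\theta r$, where $r$ is a strictly positive distribution and $0<\theta<1$. Restrict \eqref{eq:tilt} to a large finite set of pairs $(i,y)$ and renormalize. Then \eqref{eq:gibbs} still holds, and $Z_x$ is a partial sum of a series whose total is positive and at least $(1-\theta)^s\Tr(S_x^{1-s}F^s)$. Enlarging the finite set and then letting $\theta\to0$ gives property 3).
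\end{remark}

\section{Proof of Theorem \ref{th:cond}}
\label{app:cond}

Let $\K_a$ be the set of Section \ref{sec:bound} for the channel $\channel_a$ and the composition $U(\cdot|a)$, and put
\begin{equation*}
\K=\Bigl\{\sum_aP(a)(\alpha_a,\beta_a)\;:\;(\alpha_a,\beta_a)\in\K_a\text{ for all }a\Bigr\}\subseteq[0,\infty)^2.
\end{equation*}
By Theorem \ref{th:K} for each $\K_a$, this set is convex and
\begin{equation*}
\inf_{(\alpha,\beta)\in\K}(\alpha+\rho\beta)\leq\sum_aP(a)\Ezcc(\channel_a,\rho,U(\cdot|a)).
\end{equation*}

A point $(\alpha,\beta)$ of $\K$ comes from one triple for each $a$. In the proof of property 2), use the triple belonging to $a_t$ in position $t$. The state $\bm{F}=F_{a_1}\otimes\cdots\otimes F_{a_n}$ does not depend on the message, so \eqref{eq:pigeon} still holds for some codeword. The mean of $\log(\bm{V}/\bm{W})$ becomes
\begin{equation*}
n\sum_aP_n(a)D\bigl(V_a\|W_a|U_n(\cdot|a)\bigr)=n\alpha+o(n),
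\end{equation*}
and that of $\log(\bm{V}/\bm{Q})$ is likewise $n\beta+o(n)$. No other line changes, so $\beta<R$ implies $E(\{\channel_a\},R,U|P)\leq\alpha$. The separation argument of Appendix \ref{app:main}, applied to this $\K$, proves the theorem. \hfill$\blacksquare$

\section{A Remark on the Earlier Proofs}
\label{app:earlier}

Let $G(\rho,F)$ be the bracket in \eqref{eq:E0}, and ignore $\varepsilon$ for the purpose of this comparison. A test against a fixed state $F$, analyzed as in the converse of the quantum Hoeffding bound \cite{nagaoka}, \cite{ansv}, gives the exponent $\sup_\rho[G(\rho,F)-\rho R]$. Even this takes a duality argument, or a choice of the tilting parameter to match the rate. Optimizing over $F$ then yields the left side of
\begin{equation}
\inf_F\sup_{\rho\geq0}\,[G(\rho,F)-\rho R]\;\geq\;\sup_{\rho\geq0}\min_F\,[G(\rho,F)-\rho R],
\label{eq:gap}
\end{equation}
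whereas Theorem \ref{th:main} asserts the right side. The evident inequality thus goes the wrong way.

In \cite[App.~A]{dalai-winter}, the gap is closed by attaching to each order a minimizer $F_s$ and a rate computed from a derivative. Continuity of $F_s$ allows an intermediate value argument, with separate cases for rates above and below the range so covered. A preliminary reduction deals with letters of vanishing frequency. The proof in \cite{vv} also relies on a unique and continuous minimizer. In \cite[Prop.~3]{cht}, equality in \eqref{eq:gap} is proved as a saddle point property. The convexity of $G$ in $F$, which underlies these approaches, comes from the operator concavity of $F^s$.

In Appendix \ref{app:main}, all of this is replaced by the concatenation that proves property 1). That step is not available with eigenbases, since the eigenvectors of $\theta F+(1-\theta)F'$ bear no simple relation to those of $F$ and $F'$. With the families \eqref{eq:frame}, the one duality argument already needed for a fixed $F$ applies to all $F$ at once. Moreover, since no minimizer is used, $F$ can be kept positive definite. All log-likelihood ratios are then finite, including those of letters with $P(x)=0$, so no reduction of the code is required. The argument concerns the exponent only, and does not give the polynomial prefactors of \cite{cht}.

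\end{document}
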